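\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\DD}{Dim}
\DeclareMathOperator{\im}{im}
\newcommand{\ssum}{\mathop{\boxplus}\nolimits}
\newcommand{\cont}{$\aleph_0$-meet-con\-tin\-u\-ous}
\newcommand{\jcont}{$\aleph_0$-join-con\-tin\-u\-ous}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$~Claim~\theclaim}}
{\end{proof}}

\begin{document}

\title[Completeness, continuity, and dimension]{Completeness, continuity, and dimension\\ in complemented modular lattices}
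\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the dimension theory of a complemented modular lattice $L$ from completeness alone. No continuity axiom and no orthocomplementation is assumed.
\begin{enumerate}
\item If $L$ is complete, then it is the direct product of an \cont\ lattice and an \jcont\ lattice. If $L$ is countably complete, then it is a subdirect product of two such lattices.
\item If $L$ is countably complete, then its dimension monoid $\DD L$ is a generalized cardinal algebra.
\item If $L$ has countable joins, then $L$ is normal and $\DD L$ is separative.
\item If $L$ is countably complete, simple, and finite in the sense of dimension, then $\DD L$ is $\mathbb Z^+$ or $\mathbb R^+$, and $L$ satisfies one of von Neumann's two continuity axioms in full.
\end{enumerate}
Hence every regular Baer ring is the product of a right $\aleph_0$-continuous ring and a left $\aleph_0$-continuous ring. A directly finite regular Baer ring is unit-regular, and if it is also simple, then it is self-injective on one side. We also prove that a homogeneous basis with three elements implies normality. This solves all parts of Problem~8 of Wehrung's \emph{The dimension monoid of a lattice}.
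\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The continuity axioms}
Von Neumann \cite{Neum60} constructed a dimension function on every complete complemented modular lattice that is both meet-continuous and join-continuous. Much of the later theory asks how far these two axioms are needed. Halperin \cite{Halp38} proved transitivity of perspectivity from their countable forms. Kaplansky \cite{Kapl55} proved that in a complete modular \emph{ortho}lattice both axioms hold automatically. For regular rings, Goodearl \cite{Good82} and Ara \cite{Ara87} worked with countable continuity on one side. Wehrung \cite{Wehr98} did the same for lattices: if $L$ is \cont\ or \jcont, then $L$ is \emph{normal} (independent elements of equal dimension are perspective), and its dimension monoid $\DD L$ is a \emph{generalized cardinal algebra} (GCA) in the sense of Tarski \cite{Tars49}.

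Problem~8 of \cite{Wehr98} asks whether these conclusions hold for every complete complemented modular lattice. The closest earlier result is due to Amemiya and Halperin \cite[Corollary of Theorem~8.1]{AmHa59}. They decompose such a lattice as $L_1\times L_2\times L_3$, where $L_1$ is \cont, $L_2$ is \jcont, and $L_3$ has no nontrivial infinite homogeneous sequence. The third factor carries the finite part of the lattice, which is the case that von Neumann was concerned with.

\subsection*{Main results}
We show that the third factor is not needed (Theorem~\ref{T:Main}):
\begin{quote}
\em Every complete complemented modular lattice is the direct product of an \cont\ lattice and an \jcont\ lattice.
\end{quote}
This is a counterpart of Kaplansky's theorem for lattices without an orthocomplementation. Both factors can occur, as the subspace lattice of an infinite-dimensional vector space and its dual show.

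The proof goes through dimension theory, which therefore has to be built first, without continuity (Theorems~\ref{T:Joins} and~\ref{T:GCA}):
\begin{quote}
\em Every countably complete complemented modular lattice is normal, and its dimension monoid is a GCA. For normality, countable joins suffice.
\end{quote}
Consequences for lattices with a valuation and for regular rings are drawn in Section~\ref{S:Appl}. There we also settle the remaining part of Problem~8, on homogeneous bases with three elements. What we do not obtain is continuity along \emph{uncountable} chains in general; see the problems at the end.

\subsection*{Method}
Without continuity, the dimension of the join of an independent sequence is not determined by the dimensions of its terms. We use instead the strongly independent sequences of Amemiya and Halperin. Two such sums with termwise equal dimensions are perspective, provided that they are independent of each other. The main difficulty is to remove this proviso, because $L$ may have no room for a third copy of a large element. Lemma~\ref{L:Pool} cuts a sum into two parts, each of which provides room for the other.

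Once dimension is countably additive, we show that failures of meet-continuity and failures of join-continuity cannot occur on the same element. Otherwise, a back-and-forth construction writes that element as a sum of pieces whose total dimension is arbitrarily small.

The construction just mentioned is modelled on Mackey's construction of dual bases \cite{Mack45}. The iteration behind Lemma~\ref{L:Key} comes from \cite{Good82} and \cite[Chapter~13]{Wehr98}. Lemma~\ref{L:Absorb} and Proposition~\ref{P:Idem} use versions of the Eilenberg swindle.

\section*{Notation and terminology}

Throughout, $L$ is a complemented modular lattice. It is \emph{countably complete}, if every countable subset has a join and a meet. We write $x\oplus y$ for the join of independent elements and $\sim$ for perspectivity. For a sequence $(x_n)$, we put $x_{<n}=\bigvee_{k<n}x_k$ and $x_{\geq n}=\bigvee_{k\geq n}x_k$. Two elementary facts are used without comment.
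\begin{itemize}
\item If $c_0,\dots,c_n$ are independent, then $(x_i)\mapsto\bigvee x_i$ is a lattice embedding of $\prod[0,c_i]$ into $L$.
\item On $[0,p\vee q]$, the map $x\mapsto(x\vee p)\wedge q$ preserves all existing nonempty joins. Indeed, it is $x\mapsto x\vee p$ followed by the isomorphism from $[p,p\vee q]$ onto $[p\wedge q,q]$.
\end{itemize}

Let $L$ be countably complete. A \emph{meet defect} is an element $z$ for which there is an increasing sequence $(y_n)$ with $z\leq\bigvee y_n$ and $z\wedge y_n=0$ for all $n$. For any $x$ and any increasing $(y_n)$, a complement of $\bigvee(x\wedge y_n)$ in $x\wedge\bigvee y_n$ is a meet defect. So $L$ is \cont\ if and only if $0$ is its only meet defect. A \emph{join defect} is a meet defect of the dual lattice.

We put $M=\DD L$, with its algebraic preordering $\leq$, and we write $\Delta(p,q)$ for the dimension of an interval $[p,q]$. We set $\Delta(x)=\Delta(0,x)$, $u=\Delta(1)$, and $U=\{\Delta(x)\mid x\in L\}$. Sequences in $M$ are added and compared termwise. We write $\alpha\perp\beta$, if $0$ is the only common lower bound of $\alpha$ and $\beta$. The lattice $L$ is \emph{finite}, if $\Delta(x)=u$ implies that $x=1$; this never refers to cardinality.

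A \emph{normal equivalence} on $L$ is an additive and refining equivalence that contains $\sim$ and for which independent equivalent elements are perspective. We need the following results of \cite{Wehr98}; all numbers refer to the arXiv version.

\begin{itemize}
\item[(W1)] (Theorem~5.4, Chapter~9, Proposition~1.5, Lemma~1.7.) $M$ is a conical refinement monoid, generated by $U$. The map $\Delta$ is additive on independent joins, is invariant under $\sim$, and vanishes only at $0$. If $p\oplus x=q$, then $\Delta(p,q)=\Delta(x)$. If $\Delta(x)=\alpha+\beta$, then $x=a\oplus b$ with $\Delta(a)=\alpha$ and $\Delta(b)=\beta$. The dual lattice has the same dimension monoid, with the same dimensions of intervals. For $p\leq q$ and any $a$,
\begin{equation}\label{Eq:Mod}
\Delta(p,q)=\Delta(p\wedge a,q\wedge a)+\Delta(p\vee a,q\vee a).
\end{equation}

\item[(W2)] If $x\wedge y=0$, $\Delta(x)=\Delta(y)$, and $4\Delta(x)\leq u$, then $x\sim y$. To see this, let $4L$ be the neutral ideal generated by the terms of all homogeneous sequences of length~$4$. The quotient $L/4L$ is $3$-distributive, so $x,y\in4L$ by Lemma~11.5 and Proposition~11.10. Now apply Proposition~12.7 and Corollary~12.13.

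\item[(W3)] (Theorem~12.19.) Suppose that $\alpha+\gamma=\beta+\gamma$ in $M$ always implies that $\alpha+\tau=\beta+\tau$ for some $\tau$ with $2\tau\leq\gamma$. Then $L$ is normal, and $\Delta(x)=\Delta(y)$ if and only if $x=x_0\oplus x_1$ and $y=y_0\oplus y_1$ with $x_0\sim y_0$ and $x_1\sim y_1$.
\end{itemize}

A GCA \cite[Definition~3.17]{Wehr98} is a set with a partial addition, a neutral element $0$, and a partial sum of sequences, subject to the following rules.
\begin{itemize}
\item[(G1)] If $\sum_n\xi_n$ is defined, then it equals $\xi_0+\sum_n\xi_{n+1}$.
\item[(G2)] If $\sum_n(\xi_n+\eta_n)$ is defined, then it equals $\sum_n\xi_n+\sum_n\eta_n$.
\item[(G3)] If $\alpha+\beta=\sum_n\xi_n$, then $\xi_n=\alpha_n+\beta_n$ with $\alpha=\sum_n\alpha_n$ and $\beta=\sum_n\beta_n$.
\item[(G4)] If $\gamma_n=\xi_n+\gamma_{n+1}$ for all $n$, then there is $\gamma$ with $\gamma_n=\gamma+\sum_{k\geq n}\xi_k$ for all $n$.
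\end{itemize}
By Tarski's results \cite[Propositions~3.18 and~3.19]{Wehr98}, a GCA is a lower subset of a cardinal algebra (a GCA whose operations are total), and a sum is the supremum of its partial sums.

\section{Cancellation from countable joins}

In this section we assume only that $L$ has countable joins. Our aim is to verify the hypothesis of (W3). The first lemma produces an element that absorbs a given one.

\begin{lemma}\label{L:Absorb}
Suppose that $\gamma_0\in U$ and $\xi+\gamma_{n+1}\leq\gamma_n$ for all $n$. Then there is $\tau$ such that $2\tau\leq\gamma_0$ and $\xi+\tau=\tau$.
\end{lemma}

\begin{proof}
Choose $c_n\geq x_n\oplus c_{n+1}$ with $\Delta(c_n)=\gamma_n$ and $\Delta(x_n)=\xi$. Then $x_0,\dots,x_{n-1},x_{\geq n}$ are independent for each $n$. By (W2), there are $s_n$ with $x_n\oplus s_n=x_{n+1}\oplus s_n=x_n\oplus x_{n+1}$. Put
\[
e=\bigvee_kx_{2k},\quad e'=\bigvee_kx_{2k+2},\quad o=\bigvee_kx_{2k+1},\quad s=\bigvee_ks_{2k},\quad s'=\bigvee_ks_{2k+1}.
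\]
We consider five pairs $(p,q)$. The pairs $(e,s)$, $(o,s)$, $(o,e)$ have join $x_{\geq0}$, and the pairs $(o,s')$, $(e',s')$ have join $x_{\geq1}$.

Let $\mathfrak r$ be the set of common lower bounds of all the $x_{\geq n}$. It is closed under countable joins. For each of the five pairs, the map $r\mapsto(p\vee r)\wedge q$ sends $\mathfrak r$ into $\mathfrak r$. For example, if $r\in\mathfrak r$, then
\[
(e\vee r)\wedge s\leq(x_0\vee x_2\vee\dots\vee x_{2m-2}\vee x_{\geq2m})\wedge(s_0\vee s_2\vee\dots\vee s_{2m-2}\vee x_{\geq2m})=x_{\geq2m}.
\]
The other cases are the same, with the blocks $x_{2k+1}\oplus x_{2k+2}$ for the last two pairs. These five maps preserve countable joins on $\mathfrak r$. Closing off in $\omega$ steps, we find $r\in\mathfrak r$ such that $(p\vee r)\wedge q\leq r$ for all five pairs.

Then $(p\vee r)\wedge(q\vee r)=r$, so $\Delta(r,p\vee r)=\Delta(q\vee r,p\vee q)$. The pairs involving $s$ and $s'$ show that
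\[
\Delta(r,e\vee r)=\Delta(r,o\vee r)=\Delta(r,e'\vee r).
\]
Call this value $\tau$. The pair $(o,e)$ gives $2\tau=\Delta(r,x_{\geq0})\leq\gamma_0$. Finally, $e\vee r=x_0\oplus(e'\vee r)$, so $\tau=\xi+\tau$.
\end{proof}

Applying this to a constant sequence, we obtain:

\begin{corollary}\label{C:Anti}
If $\gamma\in U$ and $\xi+\gamma\leq\gamma$, then $\xi+\gamma=\gamma$. In particular, $\leq$ is antisymmetric on $U$.\qed
\end{corollary}

\begin{lemma}\label{L:Key}
Suppose that $\gamma_0\in U$ and that, for all $n$,
\[
\alpha_n=\delta_n+\alpha_{n+1},\qquad\beta_n=\delta_n+\beta_{n+1},\qquad\alpha_{n+1}+\beta_{n+1}+\gamma_{n+1}\leq\gamma_n.
\]
Then there are $\sigma,\alpha',\beta',\tau$ such that
\[
\alpha_0=\sigma+\alpha',\qquad\beta_0=\sigma+\beta',\qquad\alpha'+\tau=\beta'+\tau=\tau,\qquad2\tau\leq\gamma_0.
\]
In particular, $\alpha_0+\tau=\beta_0+\tau$ and $\alpha_0+\gamma_0=\beta_0+\gamma_0$.
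\end{lemma}

\begin{proof}
We have $4(\alpha_4+\beta_4)\leq\gamma_0\leq u$. Choose independent $a_4,b_4$ of dimensions $\alpha_4,\beta_4$. For $n\geq4$, write $a_n=d_n\oplus a_{n+1}$ and $b_n=e_n\oplus b_{n+1}$ according to the given equations. By (W2), there are $s_n$ with $d_n\oplus s_n=e_n\oplus s_n=d_n\oplus e_n$. Let $d,e,s$ be the joins of these three sequences.

As $s\vee d=s\vee e$, we have $\Delta(s\wedge d,d)=\Delta(s\wedge e,e)$. Hence the first two equations hold with
\[
\alpha'=\Delta(s\wedge d)+\Delta(d,a_4),\qquad\beta'=\Delta(s\wedge e)+\Delta(e,b_4).
\]
For $n\geq4$, we have $d\vee a_n=a_4$ and
\[
s\wedge d\leq(s_4\vee\dots\vee s_{n-1}\vee a_n\vee b_n)\wedge a_4=a_n.
\]
Thus $\alpha'\leq2\alpha_n$ for all $n$, and similarly $\beta'\leq2\beta_n$. It follows that $\alpha'+\beta'+\gamma_{2n+2}\leq\gamma_{2n}$. Lemma~\ref{L:Absorb} gives $\tau$ with $2\tau\leq\gamma_0$ and $\alpha'+\beta'+\tau=\tau$. We conclude by Corollary~\ref{C:Anti}.
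\end{proof}

\begin{theorem}\label{T:Joins}
Let $L$ be a complemented modular lattice with countable joins.
\begin{itemize}
\item[\rm(i)] $L$ is normal, and $\Delta(x)=\Delta(y)$ if and only if $x=x_0\oplus x_1$ and $y=y_0\oplus y_1$ with $x_0\sim y_0$ and $x_1\sim y_1$.
\item[\rm(ii)] Equality of dimensions is the only normal equivalence on $L$.
\item[\rm(iii)] $M$ is separative, that is, $\alpha+2\gamma=\beta+2\gamma$ implies that $\alpha+\gamma=\beta+\gamma$.
\item[\rm(iv)] If $L$ is finite, then $M$ is cancellative and perspectivity is transitive.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\alpha+\gamma=\beta+\gamma$, with $\gamma\in U$. One refinement gives
\[
\alpha=\delta+\bar\alpha,\qquad\beta=\delta+\bar\beta,\qquad\gamma=\bar\alpha+\bar\gamma=\bar\beta+\bar\gamma.
\]
Refining the last equation in turn gives $\alpha=\delta_0+\alpha_1$ and $\beta=\delta_0+\beta_1$, with $\alpha_1+\gamma_1=\beta_1+\gamma_1$ and $\alpha_1+\beta_1+\gamma_1\leq\gamma$. By iteration we obtain the hypotheses of Lemma~\ref{L:Key}, and hence elements $\sigma,\alpha',\beta',\tau$ as in its conclusion. An arbitrary element of $M$ is a finite sum of elements of $U$, and these summands can be treated one at a time. Hence (W3) applies, which proves (i).

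For (iii), we may again assume that $\gamma\in U$. By the previous paragraph, $\alpha+\gamma=\sigma+\alpha'$ and $\beta+\gamma=\sigma+\beta'$, where $\gamma$ absorbs $\alpha'$ and $\beta'$. Then both $\alpha+\gamma$ and $\beta+\gamma$ equal $\sigma+\alpha'+\beta'$.

If $L$ is finite, then no nonzero element is absorbed by an element of $U$. So $\alpha'=\beta'=0$ in the first paragraph, and $M$ is cancellative. Perspectivity is then transitive by \cite[Theorem~12.15]{Wehr98}. This proves (iv).

Finally, let $\equiv$ be a normal equivalence. By (i), it contains equality of dimensions. Conversely, let $x\equiv y$. Put $c_0=x\wedge y$ and write $x=a_0\oplus c_0$ and $y=b_0\oplus c_0$. Repeated use of \cite[Lemma~13.1]{Wehr98} gives decompositions
\[
a_n=a'_n\oplus a_{n+1},\qquad b_n=b'_n\oplus b_{n+1},\qquad c_n=c'_n\oplus c_{n+1},
\]
such that $a'_n\equiv b'_n$ and $a_{n+1}\oplus b_{n+1}$ is equivalent to an element below $c'_n$. These are equivalences between independent elements, so they are perspectivities. By Lemma~\ref{L:Key}, $\Delta(x)=\Delta(y)$.
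\end{proof}

\section{Strong sums}

From now until the end of Section~\ref{S:Cont}, $L$ is countably complete. In this section we introduce the joins that will compute infinite sums in $M$, and we find two situations in which such a join is as small as possible. The notion of strong independence, and the argument for Lemma~\ref{L:Sums}(b), go back to \cite{AmHa59}.

\begin{definition}
We write $x=\ssum_nx_n$, and call $x$ the \emph{strong sum} of the $x_n$, if
\[
x=\bigvee_nx_n,\qquad x_n\wedge x_{\geq n+1}=0\ \text{ for all }n,\qquad\bigwedge_nx_{\geq n}=0.
\]
We then say that $x$ \emph{represents} the sequence $(\Delta(x_n))$.

A sequence $\xi=(\xi_n)$ \emph{fits in} $\gamma\in M$, if there are $\gamma_n$ such that $\gamma_0=\gamma$ and $\gamma_n=\xi_n+\gamma_{n+1}$ for all $n$.
\end{definition}

Strong sums are unaffected by reordering the terms or by inserting zeros, so they make sense over any countable index set. If $x$ represents $\xi$, then $\xi$ fits in $\Delta(x)$. If $\xi'\leq\xi$ and $\gamma\leq\gamma'$, and $\xi$ fits in $\gamma$, then $\xi'$ fits in $\gamma'$. By refinement, a sequence that fits in $\gamma+\gamma'$ is the sum of a sequence that fits in $\gamma$ and one that fits in $\gamma'$.

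\begin{lemma}\label{L:Sums}\hfill
\begin{itemize}
\item[\rm(a)] An element represents $\xi+\eta$ if and only if it has the form $x\oplus y$, where $x$ represents $\xi$ and $y$ represents $\eta$. More precisely, $\ssum(x_n\oplus y_n)=\ssum x_n\oplus\ssum y_n$ whenever either side is defined.
\item[\rm(b)] Independent elements that represent the same sequence are perspective.
\item[\rm(c)] If $c=c_0\geq c_1\geq\cdots$, then there is $x=\ssum x_n$ such that
\[
\Delta(x_n)=\Delta(c_{n+1},c_n),\qquad x\vee c_n=c,\qquad x\wedge c_n=x_{\geq n}.
\]
Hence, if $(\gamma_n)$ witnesses that $\xi$ fits in $\Delta(c)$, then some $x\leq c$ represents $\xi$, and $\gamma_n=\Delta(x_{\geq n})+\Delta(x,c)$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the left side is defined, then the $x_n$ and the $y_n$ have strong sums. The meet of these two sums lies below every $x_{\geq n}\vee y_{\geq n}$, so it is $0$. Conversely, let $x=\ssum x_n$ and $y=\ssum y_n$ be independent. If $z\leq x_{\geq n}\oplus y_{\geq n}$ for all $n$, then $(z\vee y)\wedge x\leq x_{\geq n}$ for all $n$, so $z\leq y$. Similarly $z\leq x$, whence $z=0$.

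(b) Let $x=\ssum x_n$ and $y=\ssum y_n$ be the two elements. By normality, there are $s_n$ with $x_n\oplus s_n=y_n\oplus s_n=x_n\oplus y_n$. Put $s=\bigvee s_n$. Then $s\vee x=s\vee y$, and
\[
s\wedge x\leq(s_{<n}\vee x_{\geq n}\vee y_{\geq n})\wedge x=x_{\geq n}\quad\text{for all }n.
\]
So $s\wedge x=0$, and likewise $s\wedge y=0$.

(c) Let $d$ be a complement of $\bigwedge c_n$ in $c$, and write $d\wedge c_n=x_n\oplus(d\wedge c_{n+1})$. As $x_{\geq n}\leq d\wedge c_n$, the $x_n$ have a strong sum $x$. Since $c_n=x_n\oplus c_{n+1}$, we have $c=x_{<n}\oplus c_n$, and the assertions follow.
\end{proof}

\begin{definition}
A strong sum $x=\ssum x_n$ is \emph{minimal}, if $\Delta(x)\leq\gamma$ whenever $(\Delta(x_n))$ fits in $\gamma$.
\end{definition}

\begin{lemma}\label{L:Room}
Let $x=\ssum x_n$ represent $\xi$.
\begin{itemize}
\item[\rm(a)] If $x_n=x'_n\oplus x''_n$, and both $\ssum x'_n$ and $\ssum x''_n$ are minimal, then $x$ is minimal.
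\item[\rm(b)] If $e\wedge x=0$ and $\xi$ fits in a multiple of $\Delta(e)$, then $x$ is minimal.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\xi$ fits in $\gamma$. Write $\gamma=\sum_j\Delta(g_j)$ as a finite sum, where each $g_j$ satisfies either $g_j\leq x$ or $g_j\wedge x=0$. Then $\xi=\sum_j\xi^j$, where $\xi^j$ fits in $\Delta(g_j)$. By Lemma~\ref{L:Sums}(c), $\xi^j$ is represented by some $y^j\leq g_j$.

(a) Let $\xi'=(\Delta(x'_n))$ and $\xi''=(\Delta(x''_n))$. Refine the equation $\xi'+\xi''=\sum_j\xi^j$ termwise. This gives decompositions $y^j=p^j\oplus q^j$ such that $\xi'$ fits in $\sum_j\Delta(p^j)$ and $\xi''$ fits in $\sum_j\Delta(q^j)$. Hence $\Delta(x)\leq\sum_j\Delta(y^j)\leq\gamma$.

(b) Write $x=\bigoplus_jx^j$, where $x^j$ represents $\xi^j$. It suffices to show that $\Delta(x^j)=\Delta(y^j)$. If $g_j\wedge x=0$, this is Lemma~\ref{L:Sums}(b). If $g_j\leq x$, split $\xi^j$ into finitely many sequences that fit in $\Delta(e)$, and split $x^j$ and $y^j$ accordingly. Corresponding parts are then perspective to one and the same element below $e$.
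\end{proof}

The next lemma asks only for room for each single term.

\begin{lemma}\label{L:Pool}
Let $x=\ssum x_n$. If $h\wedge x=0$ and $\Delta(x_n)\leq\Delta(h)$ for all $n$, then $x$ is minimal.
\end{lemma}

\begin{proof}
We add up the $\xi_n=\Delta(x_n)$ ``modulo $2$'' inside $\Delta(h)$. Put $\pi_0=0$ and $\pi'_0=\Delta(h)$. Given $\pi_n+\pi'_n=\Delta(h)\geq\xi_n$, refinement yields
\[
\xi_n=\kappa_n+\lambda_n,\qquad\pi_n=\kappa_n+\theta_n,\qquad\pi'_n=\lambda_n+\theta'_n.
\]
Put $\pi_{n+1}=\theta_n+\lambda_n$ and $\pi'_{n+1}=\theta'_n+\kappa_n$; their sum is again $\Delta(h)$.

Write $x_n=k_n\oplus l_n$ with $\Delta(k_n)=\kappa_n$ and $\Delta(l_n)=\lambda_n$, and put $k=\ssum k_n$ and $l=\ssum l_n$. Then
\begin{align*}
\pi_n+\Delta(l_{\geq n})&=\kappa_n+\pi_{n+1}+\Delta(l_{\geq n+1}),\\
\pi'_n+\Delta(k_{\geq n})&=\lambda_n+\pi'_{n+1}+\Delta(k_{\geq n+1}).
\end{align*}
So $(\kappa_n)$ fits in $\Delta(l)$, and $(\lambda_n)$ fits in $\Delta(h\oplus k)$. By Lemma~\ref{L:Room}(b), both $k$ and $l$ are minimal. By Lemma~\ref{L:Room}(a), so is $x$.
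\end{proof}

\section{Elements of idempotent dimension}

An \emph{idempotent} will be an element $\varepsilon\in U$ with $2\varepsilon=\varepsilon$. By Corollary~\ref{C:Anti}, it absorbs every element below it. In this section we analyse the part of $L$ that lies below idempotents.

\begin{lemma}\label{L:Idem}
Let $\gamma\in U$. If $\alpha_k+\gamma=\gamma$ for all $k<\omega$, then there is an idempotent $\varepsilon$ such that $\alpha_k\leq\varepsilon\leq\gamma$ for all $k$.
\end{lemma}

\begin{proof}
A sequence that lists each $\alpha_k$ infinitely often fits in $\gamma$. So it is represented by some $w$ with $\Delta(w)\leq\gamma$. Partition the index set into three parts, in each of which every $\alpha_k$ occurs infinitely often, and write $w=w_1\oplus w_2\oplus w_3$ accordingly. After reindexing, $w_1$, $w_1\oplus w_2$, $w_2$, and $w_3$ represent the same sequence. So the first three are perspective to $w_3$, and $\varepsilon=\Delta(w_3)$ is as required.
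\end{proof}

For complete lattices, the next result is in substance the infinite case of the theorem of Amemiya and Halperin. We need it for countably complete lattices, so we give a proof.

\begin{proposition}\label{P:Idem}
If $\Delta(w)$ is idempotent, then $w=w'\oplus w''$, where $\Delta(w')\perp\Delta(w'')$, the lattice $[0,w']$ is \cont, and the lattice $[0,w'']$ is \jcont. Moreover, $[0,w]\cong[0,w']\times[0,w'']$.
\end{proposition}

\begin{proof}
We can write $w$ as the independent join of four elements of dimension $\Delta(w)$, and these are perspective by normality. By von Neumann's Coordinatization Theorem \cite{Neum60}, $[0,w]$ is the lattice of principal right ideals of a regular ring $R$. By Theorem~\ref{T:Joins}(i), principal right ideals of equal dimension are isomorphic. In particular $R_R\cong R_R\oplus R_R$.

We work in the category of finitely generated projective right $R$-modules. It is abelian and all its exact sequences split. Every object embeds in $R_R$, so every subobject lattice is countably complete.

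A \emph{bisum} of a countable family $(P_n)$ is an object $S$ with maps $\iota_n\colon P_n\to S$ and $\pi_n\colon S\to P_n$ such that $\pi_m\iota_n=\delta_{mn}$, the $\iota_n$ are jointly epic, and the $\pi_n$ are jointly monic. This notion is self-dual. It says exactly that $S$ is the strong sum of copies of the $P_n$, so we write $S=\ssum P_n$. Bisums exist by Lemma~\ref{L:Sums}, because the constant sequence $\Delta(w)$ fits in $\Delta(w)$.

Any maps $f_n\colon P_n\to Q_n$ induce a unique $f\colon\ssum P_n\to\ssum Q_n$ with $f\iota_n=\iota_nf_n$. Indeed, the join of the graphs of the maps $\iota_nf_n$ projects onto $\ssum P_n$. It lies in the kernel of each map $(p,q)\mapsto\pi_nq-f_n\pi_np$, so it meets $\ssum Q_n$ trivially. Hence bisums are unique, and iterated bisums may be formed in either order.

Write $\ssum P$ for the bisum of $\omega$ copies of $P$, and let $t\colon\ssum P\to\ssum P$ be the shift, $t\iota_n=\iota_{n+1}$. A \emph{codiagonal} of $P$ is a map $\nabla\colon\ssum P\to P$ with $\nabla\iota_n=1$ for all $n$. A \emph{diagonal} is a map $\delta\colon P\to\ssum P$ with $\pi_n\delta=1$ for all $n$. Having either one passes to direct summands. If $P$ has a codiagonal, then so does $\ssum P$, by interchanging two bisums. In that case every family of maps $P_n\to P$ extends to a map $\ssum P_n\to P$.

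\setcounter{claim}{0}
\begin{claim}
Only $0$ has both a diagonal and a codiagonal. Every object $P$ is $P'\oplus P''$, where $P'$ has a codiagonal and $P''$ has a diagonal.
\end{claim}

\begin{cproof}
We have $\delta=\iota_0+t\delta$ and $\nabla t=\nabla$. So if both maps exist, then $\nabla\delta=1+\nabla\delta$, and the object is $0$.

Now let $q$ be the cokernel of $1-t\colon\ssum P\to\ssum P$. Since $q\iota_n=q\iota_0$ for all $n$, the map $q\iota_0$ is epic. Let $P''$ be its kernel and let $P'$ be a complement of $P''$. The restriction of $q$ to $\ssum P'$ yields a codiagonal of $P'$. The restriction of $\iota_0$ to $P''$ has the form $(1-t)\kappa$, and then every $\pi_n\kappa$ is the inclusion of $P''$ into $P$. Projecting onto $\ssum P''$ yields a diagonal of $P''$.
\end{cproof}

\begin{claim}
If $P$ has a codiagonal, then its subobject lattice is \cont.
\end{claim}

\begin{cproof}
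Let $(A_n)$ be an independent sequence of subobjects of $P$, and put $A=\ssum A_n$. The inclusions extend to a map $A\to P$; let $K$ be its kernel. As $K$ is a summand of $\ssum P$, it has a codiagonal, and so does $\ssum K$.

By independence, $K$ meets each $A_0\oplus\dots\oplus A_{n-1}$ trivially. So there are maps $g_n\colon A\to K$ that are the identity on $K$ and satisfy $g_n\iota_k=0$ for $k<n$. Let $g\colon A\to\ssum K$ be the map with $g\iota_k=\sum_{n\leq k}\iota_ng_n\iota_k$. Then $\pi_ng=g_n$, so the restriction of $g$ to $K$ is a diagonal. By Claim~1, $K=0$.

Thus every independent sequence of subobjects of $P$ has a strong sum. A meet defect for a chain $(y_n)$, followed by $y_0$ and by complements of $y_n$ in $y_{n+1}$, is an independent sequence. So the defect is $0$.
\end{cproof}

Dually, a diagonal implies $\aleph_0$-join-continuity. Let $w=w'\oplus w''$ be the decomposition of $R_R$ given by Claim~1. Elements of equal dimension below $w'$ and below $w''$ are isomorphic, hence zero by Claim~1. So $\Delta(w')\perp\Delta(w'')$. Finally, let $x\leq w$. The dimension of a complement of $(x\wedge w')\oplus(x\wedge w'')$ in $x$ lies below both $\Delta(w')$ and $\Delta(w'')$. So this complement is $0$, which gives the product decomposition.
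\end{proof}

We use the two continuity properties as follows.
\begin{itemize}
\item[($\uparrow$)] In an \cont\ ideal $[0,w']$, the join of a chain $0=y_0\leq y_1\leq\cdots$ represents $(\Delta(y_n,y_{n+1}))$. Indeed, if $y_{n+1}=y_n\oplus x_n$, then $x_{<n}\wedge x_{\geq n}=0$ by continuity, and $\bigwedge x_{\geq n}$ is a meet defect.
\item[($\downarrow$)] In an \jcont\ ideal $[0,w'']$, if $c_0\geq c_1\geq\cdots$ has meet $0$, then $c_0$ represents $(\Delta(c_{n+1},c_n))$. Indeed, the element $x$ of Lemma~\ref{L:Sums}(c) equals $\bigwedge(x\vee c_n)=c_0$.
\end{itemize}

\begin{definition}
An element $c$ is \emph{refining}, if whenever $c$ represents $\xi$ and $c=a\oplus b$, the elements $a$ and $b$ represent two sequences with sum $\xi$.
\end{definition}

If $c$ is refining and represents $\xi$, then \emph{every element of dimension $\Delta(c)$ represents $\xi$}. This follows from Theorem~\ref{T:Joins}(i) and Lemma~\ref{L:Sums}(a).

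\begin{lemma}\label{L:IdemSums}
Let $\varepsilon$ be an idempotent.
\begin{itemize}
\item[\rm(a)] Every element of dimension $\varepsilon$ is refining.
\item[\rm(b)] Every strong sum of dimension $\varepsilon$ is minimal.
\item[\rm(c)] If $c$ represents $\xi$ and $\varepsilon\leq\Delta(c)$, then there is a sequence $\eta\leq\xi$ that is represented by every element of dimension $\varepsilon$.
\item[\rm(d)] If $r=\ssum r_n$ and $\Delta(r_n)\leq\varepsilon\leq\Delta(r)$ for all $n$, then $r$ is minimal and $\Delta(r)=\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c=\ssum c_n=a\oplus b$ have dimension $\varepsilon$. By Proposition~\ref{P:Idem}, we may work in each of the two factors of $[0,c]$ separately. In the first factor, apply ($\uparrow$) to the chains $a\wedge c_{<n}$ and $(a\vee c_{<n})\wedge b$, whose joins are $a$ and $b$. In the second, apply ($\downarrow$) to the chains $a\wedge c_{\geq n}$ and $(a\vee c_{\geq n})\wedge b$, whose meets are $0$. In both cases, \eqref{Eq:Mod} shows that the two sequences add up to $(\Delta(c_n))$.

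(b) Choose independent elements $w$ and $e$ of dimension $\varepsilon$. By (a), $w$ represents the given sequence. Apply Lemma~\ref{L:Room}(b).

(c) Let $c=\ssum c_n$. Choose $w\leq c$ of dimension $\varepsilon$, and write $w=w'\oplus w''$ as in Proposition~\ref{P:Idem}. Let $d$ be a complement of $w'$ in $c$. Apply ($\uparrow$) to $(d\vee c_{<n})\wedge w'$ and ($\downarrow$) to $w''\wedge c_{\geq n}$. We find that $w'$ and $w''$ represent sequences $\eta'\leq\xi$ and $\eta''\leq\xi$. Since $\eta'_n\perp\eta''_n$, refinement gives $\eta'+\eta''\leq\xi$. Put $\eta=\eta'+\eta''$ and use (a).

(d) Apply (c) to $r$, and then apply (a) to the decomposition $\varepsilon=\varepsilon+\varepsilon$. This gives sequences $\eta^1$ and $\eta^2$, each represented by an element of dimension $\varepsilon$, with $\eta^1+\eta^2\leq(\Delta(r_n))$. Split each $r_n$ accordingly, so that $r=r^1\oplus r^2\oplus r^3$, where $r^i$ represents $\eta^i$ for $i=1,2$. By (b), $\varepsilon\leq\Delta(r^1)$ and $\varepsilon\leq\Delta(r^2)$.

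So Lemma~\ref{L:Pool} applies to $r^1$ with $h=r^2$, and to $r^2\oplus r^3$ with $h=r^1$. By Lemma~\ref{L:Room}(a), $r$ is minimal. As $(\Delta(r_n))$ fits in $\varepsilon$, we get $\Delta(r)=\varepsilon$.
\end{proof}

\section{Countable additivity}

We now prove that every element is refining, and that the dimension of a strong sum depends only on the dimensions of its terms. The following lemma replaces continuity.

\begin{lemma}\label{L:Tail}
Let $c=\ssum c_n$ and $a\leq c$. If $a\vee c_{\geq n}=c$ for all $n$, then $\Delta(a,c)+\Delta(c)=\Delta(c)$.
\end{lemma}

\begin{proof}
Let $r_n$ be a complement of $a\wedge c_n$ in $c_n$, and put $r=\ssum r_n$. Then $a\vee r_{\geq n}=c$ and $\Delta(r_n)\leq\Delta(a,c)$ for all $n$. By \eqref{Eq:Mod}, the elements $\Delta(a\wedge r_{\geq n})$ witness that $(\Delta(r_n))$ fits in $\Delta(a\wedge r)$. If $r$ is minimal, it follows that
\[
\Delta(a,c)+\Delta(r)\leq\Delta(a,c)+\Delta(a\wedge r)=\Delta(r),
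\]
and we conclude by Corollary~\ref{C:Anti}. In view of Lemma~\ref{L:Pool}, this proves the lemma in the special case where $\Delta(a,c)\leq\Delta(h)$ for some $h$ with $h\wedge c=0$.

In general, put $\alpha_k=\Delta(a,a\vee r_{<k})$, and let $a_k$ be a complement of $a\vee r_{<k}$ in $[a,c]$. We have $(a_k\wedge r_{\geq k})\vee r_{\geq n}=r_{\geq k}$ for all $n\geq k$, and
\[
\Delta(a_k\wedge r_{\geq k},r_{\geq k})=\Delta(a_k,c)=\alpha_k\leq\Delta(r_{<k}).
\]
So the special case applies to the strong sum $r_{\geq k}$, with $h=r_{<k}$. It gives $\alpha_k+\Delta(r)=\Delta(r)$. Since $\Delta(r_k)\leq\alpha_{k+1}$, Lemma~\ref{L:Idem} yields an idempotent $\varepsilon$ with $\Delta(r_k)\leq\varepsilon\leq\Delta(r)$ for all $k$. By Lemma~\ref{L:IdemSums}(d), $r$ is minimal.
\end{proof}

\begin{proposition}\label{P:Refining}
Every element of $L$ is refining.
\end{proposition}

\begin{proof}
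Let $c=\ssum c_n=a\oplus b$, and put $\xi=(\Delta(c_n))$. Apply Lemma~\ref{L:Sums}(c) to the chains $a\wedge c_{\geq n}$ and $(a\vee c_{\geq n})\wedge b$. We obtain $a^*\leq a$ and $b^*\leq b$, which represent sequences $\alpha$ and $\beta$. By \eqref{Eq:Mod}, $\alpha+\beta=\xi$. Moreover,
\[
(a^*\vee b)\vee c_{\geq n}=(a\vee b^*)\vee c_{\geq n}=c\quad\text{for all }n.
\]
Write $a=a^*\oplus p$ and $b=b^*\oplus q$. By Lemmas~\ref{L:Tail} and~\ref{L:Idem}, there is an idempotent $\varepsilon\leq\Delta(c)$ above $\Delta(p)$ and $\Delta(q)$. Let $\eta\leq\xi$ be given by Lemma~\ref{L:IdemSums}(c).

By refinement, $\alpha=\alpha^1+\alpha^2$ and $\beta=\beta^1+\beta^2$ with $\alpha^1+\beta^1=\eta$. Write $a^*=a^1\oplus a^2$ and $b^*=b^1\oplus b^2$ accordingly. The element $a^1\oplus b^1$ represents $\eta$. Its dimension is at least $\varepsilon$ by Lemma~\ref{L:IdemSums}(b), and hence equal to $\varepsilon$ by Lemma~\ref{L:IdemSums}(d).

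Therefore $(a^1\oplus p)\oplus(b^1\oplus q)$ also has dimension $\varepsilon$. So it represents $\eta$ and it is refining. Thus $a^1\oplus p$ and $b^1\oplus q$ represent sequences $\eta^a$ and $\eta^b$ with sum $\eta$. Then $a$ represents $\eta^a+\alpha^2$ and $b$ represents $\eta^b+\beta^2$. These two sequences have sum $\xi$.
\end{proof}

\begin{proposition}\label{P:Add}
Elements that represent the same sequence have the same dimension.
\end{proposition}

\begin{proof}
Let $x$ and $y$ represent $\xi$. Put $c=x\wedge y$, and write $x=c\oplus a$ and $y=c\oplus b$. Apply Proposition~\ref{P:Refining} to both decompositions, and refine termwise the two resulting decompositions of $\xi$. We obtain sequences $\zeta,\pi,\bar\pi,\delta$ such that
\begin{itemize}
\item $c$ represents both $\zeta+\pi$ and $\zeta+\bar\pi$;
\item $a$ represents $\bar\pi+\delta$, and $b$ represents $\pi+\delta$.
\end{itemize}
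Write $c=x'\oplus p=y'\oplus\bar p$, where $x'$ and $y'$ represent $\zeta$, $p$ represents $\pi$, and $\bar p$ represents $\bar\pi$. As $a,b,c$ are independent, Lemma~\ref{L:Sums}(b) gives $\sigma\in M$ such that $\Delta(a)=\sigma+\Delta(\bar p)$ and $\Delta(b)=\sigma+\Delta(p)$.

Define $c',a',b'$ from $x',y'$ as $c,a,b$ were defined from $x,y$, and put $\theta=\Delta(x'\vee y',c)$. Then $\Delta(\bar p)=\Delta(a')+\theta$ and $\Delta(p)=\Delta(b')+\theta$. Hence
\[
\Delta(a)=(\sigma+\theta)+\Delta(a'),\qquad\Delta(b)=(\sigma+\theta)+\Delta(b'),\qquad\Delta(a')+\Delta(b')+\Delta(c')\leq\Delta(c).
\]
Since $x'$ and $y'$ again represent a common sequence, the step can be iterated. By Lemma~\ref{L:Key}, $\Delta(a)+\Delta(c)=\Delta(b)+\Delta(c)$.
\end{proof}

\begin{theorem}\label{T:GCA}
Let $L$ be a countably complete complemented modular lattice. Then $\DD L$ is a GCA, and $\Delta(\ssum x_n)=\sum_n\Delta(x_n)$ for every strong sum.
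\end{theorem}

\begin{proof}
On $U$, put $\sum\xi_n=\Delta(x)$ whenever $x$ represents $\xi$. This is well defined by Proposition~\ref{P:Add}. By Proposition~\ref{P:Refining}, every element of dimension $\sum\xi_n$ then represents $\xi$. Rule (G1) is clear. Rules (G2), (G3), and (G4) follow from Lemma~\ref{L:Sums}(a), Proposition~\ref{P:Refining}, and Lemma~\ref{L:Sums}(c), respectively. So $U$ is a GCA, and it is a lower subset of a cardinal algebra $\overline U$ with the same sums.

The inclusion of $U$ into $\overline U$ extends to a homomorphism $M\to\overline U$, by the presentation of $M$ in \cite[Proposition~9.1]{Wehr98}. This homomorphism is one-to-one on $U$, and it lifts all decompositions of elements of $U$. By \cite[Lemmas~3.8 and~3.9]{Wehr98}, it is an isomorphism onto a lower subset of $\overline U$. So $M$ is a GCA.
\end{proof}

\section{Automatic continuity}\label{S:Cont}

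Call $\alpha\in M$ \emph{meet-singular}, if $\alpha=\Delta(z)$ for a meet defect $z$. Call it \emph{join-singular}, if $\alpha=\Delta(z,1)$ for a join defect $z$. Both classes are lower subsets of $M$. We shall prove that they have only $0$ in common. We first move a defect below an idempotent, when this is possible.

\begin{lemma}\label{L:Local}
Let $z$ be a meet defect, and suppose that $\Delta(z)\leq\varepsilon$ for an idempotent $\varepsilon$. Then there is $j\geq z$ such that $\Delta(j)\leq\varepsilon$ and $z$ is a meet defect of $[0,j]$.
\end{lemma}

\begin{proof}
Let $0=y_0\leq y_1\leq\cdots$, with join $y$, witness that $z$ is a meet defect. Put $w_0=y$ and $a_n=y_{n+1}\wedge w_n$, and let $w_{n+1}\geq z$ be a complement of $a_n$ in $w_n$. Then $y_n=a_{<n}$ and $y=y_n\oplus w_n$. Put $\rho=\bigwedge w_n$, and write $y=y'\oplus\rho$ and $\rho=d\oplus z$. Define
\[
b_n=(a_n\vee\rho)\wedge y',\qquad s_n=(a_n\vee d)\wedge(y'\vee z).
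\]
We have $\bigvee b_n=y'$, $b_n\leq w_n\wedge y'$, and $b_n\wedge w_{n+1}=0$. So $y'=\ssum b_n$. Furthermore,
\[
\bigvee s_n=y'\oplus z,\qquad s_n\vee z=b_n\vee z,\qquad s_{<n}\wedge z=0.
\]

Put $k_n=s_n\wedge b_n$ and write $b_n=k_n\oplus r_n$. Then $\Delta(r_n)=\Delta(s_n,s_n\vee b_n)\leq\Delta(z)$, so $(\Delta(r_n))$ fits in $\varepsilon$. Put $k=\ssum k_n$, $r=\ssum r_n$, and $j=r\oplus z$. By Theorem~\ref{T:GCA}, $\Delta(r)\leq\varepsilon$, and so $\Delta(j)\leq\varepsilon$.

Put $s'_n=s_n\wedge(r_n\vee z)$. Then $s_n=k_n\vee s'_n$, so $k\vee\bigvee s'_n=k\oplus j$. As $s'_n\leq j$, modularity gives $\bigvee s'_n=j$. The chain $(s'_{<n})$ shows that $z$ is a meet defect of $[0,j]$.
\end{proof}

\begin{proposition}\label{P:Disjoint}
No nonzero element of $M$ is both meet-singular and join-singular.
\end{proposition}

\begin{proof}
Suppose that $0\neq\alpha=\Delta(z)=\Delta(z^*,1)$. Here $z$ is a meet defect for an increasing chain $(y_k)$ with join $y$, and $z^*$ is a join defect for a decreasing chain $(w_k)$. Lowering $z$ and raising $z^*$ if necessary, we may assume, by Theorem~\ref{T:Joins}(i), that $z$ is perspective to a complement of $z^*$. Then there is an isomorphism $[0,z]\cong[z^*,1]$ that preserves dimensions of subintervals.

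Put $\xi_k=\Delta(y_k,y_{k+1})$ and $\eta_k=\Delta(w_{k+1},w_k)$. Both sequences fit in $u$. So $\sigma=\sum_k(\xi_k+\eta_k)$ is defined, and $\sigma\leq2u$.

\setcounter{claim}{0}
\begin{claim}
$\alpha\leq\sum_{k\geq n}(\xi_k+\eta_k)$ for every $n$.
\end{claim}

\begin{cproof}
Let $d\geq y_n$ be a complement of $z$ in $y$, and put $p_k=(y_k\vee d)\wedge z$ for $k\geq n$. This is an increasing chain with $p_n=0$, with join $z$, and with $\Delta(p_k,p_{k+1})\leq\xi_k$. The dual construction in $[z^*,1]$, transported to $[0,z]$, gives a decreasing chain $(q_k)_{k\geq n}$ with $q_n=z$, with meet $0$, and with $\Delta(q_{k+1},q_k)\leq\eta_k$.

We construct decompositions $z=e_k\oplus f_k$ with $p_k\leq e_k$ and $f_k\leq q_k$. Start with $e_n=0$ and $f_n=z$. At stage $k$, put
\[
a=(e_k\vee p_{k+1})\wedge f_k,\qquad b=f_k\wedge q_{k+1}.
\]
Then $\Delta(a)\leq\xi_k$ and $\Delta(b,f_k)\leq\eta_k$. Let $f_{k+1}$ be a complement of $a\wedge b$ in $b$. Since $a\wedge f_{k+1}=0$, there is a complement $x_k\geq a$ of $f_{k+1}$ in $f_k$. Put $e_{k+1}=e_k\oplus x_k$. Then $p_{k+1}\leq e_{k+1}$, and
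\[
\Delta(x_k)=\Delta(a\wedge b)+\Delta(b,f_k)\leq\xi_k+\eta_k.
\]
The $x_k$ have join $\bigvee p_k=z$, and $x_{\geq k}\leq f_k\leq q_k$. So $z=\ssum_{k\geq n}x_k$, and the claim follows from Theorem~\ref{T:GCA}.
\end{cproof}

By the claim, $\alpha+\sum_{k<n}(\xi_k+\eta_k)\leq\sigma$ for all $n$. So $\alpha+\sigma\leq\sigma$, and $\alpha+\sigma=\sigma$ because a GCA is antisymmetric. Hence $\alpha+2u=2u$, and $\alpha+u=u$ by separativity. By Lemma~\ref{L:Idem}, $\alpha\leq\varepsilon$ for an idempotent $\varepsilon$.

Lemma~\ref{L:Local} gives $j$, with $\Delta(j)\leq\varepsilon$, such that $\alpha$ is the dimension of a meet defect of $[0,j]$. Apply the dual of that lemma to $z^*$, and transpose the resulting principal filter onto a principal ideal. This gives $j^*$, with $\Delta(j^*)\leq\varepsilon$, such that $\alpha$ is the codimension in $j^*$ of a join defect of $[0,j^*]$.

Joining $j\vee j^*$ with an element of dimension $\varepsilon$, we get $w\geq j\vee j^*$ with $\Delta(w)=\varepsilon$. Write $w=w'\oplus w''$ as in Proposition~\ref{P:Idem}. The meet defect is trivial in the factor $[0,w']$, so $\alpha\leq\Delta(w'')$. The join defect is trivial in the factor $[0,w'']$, so $\alpha\leq\Delta(w')$. Hence $\alpha=0$, a contradiction.
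\end{proof}

\begin{theorem}\label{T:Main}
Let $L$ be a countably complete complemented modular lattice. There are neutral ideals $I$ and $J$ of $L$, with $I\cap J=\{0\}$, such that $L/J$ is \cont, $L/I$ is \jcont, and both projections preserve countable joins and meets.

If $L$ is complete, then $L\cong L/J\times L/I$.
\end{theorem}

\begin{proof}
For $X\subseteq M$, put
\[
X^\perp=\{x\in L\mid\Delta(x)\perp\alpha\text{ for all }\alpha\in X\}.
\]
By refinement, this is a neutral ideal. We check that the associated congruence is compatible with all existing joins. Let $x_i\leq y_i$ be congruent, with joins $x$ and $y$, and let $0\neq\alpha\leq\Delta(x,y)$. Choose $d\in[x,y]$ with $\Delta(d,y)=\alpha$. Some $y_i$ is not below $d$. Then $\Delta(d,d\vee y_i)$ is a nonzero common lower bound of $\alpha$ and $\Delta(x_i,y_i)$. So $\alpha$ is not below an element of $X$, and $x,y$ are congruent. Dually, the congruence is compatible with all existing meets. Hence $L/X^\perp$ is countably complete, and the projection preserves countable joins and meets.

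Let $J=X^\perp$, where $X$ is the set of join-singular elements, and let $I=\Delta[J]^\perp$. Then $I\cap J=\{0\}$. For increasing $(y_n)$, the element $\Delta(\bigvee(x\wedge y_n),x\wedge\bigvee y_n)$ is meet-singular. By Proposition~\ref{P:Disjoint}, it is the dimension of an element of $J$. Every increasing sequence in $L/J$ lifts to one in $L$, so $L/J$ is \cont. Every join-singular element is the dimension of an element of $I$, so dually $L/I$ is \jcont.

If $L$ is complete, then $J=[0,e]$, where $e=\bigvee J$. Let $e'$ be a complement of $e$. If $x\leq e'$ and $\Delta(x)\leq\Delta(e)$, then $x\in J$, so $x=0$. Thus $\Delta(e')\perp\Delta(e)$. It follows, as in Proposition~\ref{P:Idem}, that $L\cong[0,e']\times[0,e]$, and that $I=[0,e']$.
\end{proof}

\begin{remark}
If $L$ has an orthocomplementation, then the two classes of singular elements coincide, so both are trivial. This recovers the countable form of Kaplansky's theorem, due to Amemiya and Halperin \cite{AmHa59}.
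\end{remark}

\begin{example}
Countable completeness does not give a direct product. Let $V$ be a rational vector space of dimension greater than $2^{\aleph_0}$. Let $L_1$ be the lattice of its subspaces of dimension or codimension at most $2^{\aleph_0}$. Then $L_1$ is countably complete, and it has a homomorphism onto the two-element lattice that preserves countable joins and meets. The pullback of $L_1$ and its dual over the two-element lattice is a countably complete, directly indecomposable, complemented modular lattice. It has an ideal isomorphic to the subspace lattice of $\mathbb Q^{(\omega)}$, and another isomorphic to the dual of that lattice. So it is neither \cont\ nor \jcont.
\end{example}

\section{Further consequences}\label{S:Appl}

We first record a case in which Theorem~\ref{T:Main} gives continuity along all chains.

\begin{corollary}\label{C:Val}
Let $L$ be a countably complete complemented modular lattice.
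\begin{itemize}
\item[\rm(i)] If $L$ has a strictly increasing real valuation, then $L$ is complete, and it is the direct product of a meet-continuous lattice and a join-continuous lattice. Moreover, $\DD L$ is the positive cone of a Dedekind-complete lattice-ordered group.
\item[\rm(ii)] If $L$ is nontrivial, simple, and finite, then $L$ is complete, it is meet-continuous or join-continuous, and $\DD L$ is isomorphic to $\mathbb Z^+$ or $\mathbb R^+$. Two elements are perspective if and only if they have the same dimension.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Every chain of $L$ embeds in $\mathbb R$, so it has a countable cofinal and coinitial subset. Hence $L$ is complete, and the continuity of the two factors in Theorem~\ref{T:Main} extends to all chains. The valuation induces a homomorphism $M\to\mathbb R^+$ that vanishes only at $0$. So $L$ is finite, and perspectivity is transitive by Theorem~\ref{T:Joins}(iv). Apply \cite[Corollary~13.19]{Wehr98} to each factor.

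(ii) The monoid $M$ is cancellative, and each of its nonzero elements is an order-unit, because $L$ is simple. So $M$ is the positive cone of a partially ordered group with order-unit. Such a group has a state \cite[Chapter~4]{Good86}, and here every state is faithful. Thus (i) applies, and one of the two factors is trivial. A nonzero simple Dedekind-complete lattice-ordered group is $\mathbb Z$ or $\mathbb R$. The last assertion follows from cancellation and normality, by removing $x\wedge y$ from both elements $x$ and $y$.
\end{proof}

For a von Neumann regular ring $R$, let $\mathcal L(R)$ be the lattice of principal right ideals, and let $V(R)$ be the monoid of isomorphism classes of finitely generated projective modules. Recall that $R$ is a Baer ring if and only if $\mathcal L(R)$ is complete.

\begin{corollary}
Let $R$ be a regular ring.
\begin{itemize}
\item[\rm(i)] If $\mathcal L(R)$ has countable joins, then $V(R)\cong\DD\mathcal L(R)$, and $R$ is separative. If $R$ is also directly finite, then it is unit-regular.
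\item[\rm(ii)] If $\mathcal L(R)$ is countably complete, then $V(R)$ is a GCA.
\item[\rm(iii)] If $R$ is a Baer ring, then it is the direct product of a right $\aleph_0$-continuous ring and a left $\aleph_0$-continuous ring.
\item[\rm(iv)] If $R$ is simple and directly finite, and $\mathcal L(R)$ is countably complete, then $R$ is right or left self-injective.
\end{itemize}
\end{corollary}

\begin{proof}
Isomorphism is a normal equivalence on $\mathcal L(R)$ \cite[Lemma~10.2]{Wehr98}. By Theorem~\ref{T:Joins}(ii), it is equality of dimensions. Hence the canonical map $\DD\mathcal L(R)\to V(R)$ is an isomorphism \cite[Lemma~3.9 and Section~10.5]{Wehr98}. A regular ring is unit-regular if and only if $V(R)$ is cancellative \cite[Theorem~4.5]{Good91}. So (i) and (ii) follow from Theorems~\ref{T:Joins} and~\ref{T:GCA}.

Direct decompositions of $\mathcal L(R)$ come from central idempotents, so (iii) follows from Theorem~\ref{T:Main}. In (iv), Corollary~\ref{C:Val}(ii) shows that $R$ is right or left continuous. If $R$ has a nonzero abelian idempotent, then it is simple artinian. Otherwise it is self-injective on the side on which it is continuous, by Utumi's theorem \cite[Chapter~13]{Good91}.
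\end{proof}

The remaining part of Problem~8 of \cite{Wehr98} involves no completeness.

\begin{theorem}
Every complemented modular lattice $L$ that has a homogeneous basis with three elements is normal.
\end{theorem}

\begin{proof}
Let $A$ be the least neutral ideal such that $L/A$ is Arguesian. By Frink's theorem \cite{Frin46}, every subdirectly irreducible quotient of $L$ embeds in the subspace lattice of an irreducible projective space. If that space is not a plane, then the quotient is Arguesian \cite[Chapter~IV]{Grat}, so it kills $A$. If it is a plane, then the quotient has height at most $3$, so it kills $4L$. Therefore $A\cap4L=\{0\}$.

By J\'onsson's theorem \cite{Jons60}, an Arguesian complemented modular lattice with a homogeneous basis of three elements is coordinatizable. So $L/A$ is normal.

Let $a$ and $b$ be independent elements of $L$ of equal dimension. Their images in $L/A$ are perspective. By Claim~1 in the proof of \cite[Proposition~10.9]{Wehr98}, we can write $a=a'\oplus x$ and $b=b'\oplus y$, with $a'\sim b'$ and $x,y\in A$. The lattice $L/4L$ is $3$-distributive, so it is normal and its dimension monoid is cancellative \cite[Corollaries~11.11 and~11.13]{Wehr98}. Hence the images of $x$ and $y$ in $L/4L$ are perspective. Since $A\cap4L=\{0\}$, the projection maps $[0,x\vee y]$ isomorphically onto an interval of $L/4L$. Thus $x\sim y$. As $a\wedge b=0$, the two perspectivities add up to $a\sim b$.
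\end{proof}

\section*{Problems and comments}

\begin{problem}
Let $L$ be a finite complete complemented modular lattice. Is $L$ the direct product of a meet-continuous lattice and a join-continuous lattice?
\end{problem}

We have proved this only for countable chains, and for all chains under the hypothesis of Corollary~\ref{C:Val}. By Theorem~\ref{T:Main} and duality, one may assume that $L$ is \cont. The obstacle is that strong sums are built from decreasing chains of complements, and we cannot control the meets of such chains at limit stages. For the same reason we do not know whether $\DD L$ is always a lattice.

\begin{problem}
Let $L$ be a complemented modular lattice that has countable joins. Is $\DD L$ a GCA?
\end{problem}

Countable meets enter our proof through Lemma~\ref{L:Sums}(c). The closing-off argument of Lemma~\ref{L:Absorb} avoids them for countably many identities at a time.

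\medskip
Finally, this paper does not bear on the existence question in Goodearl's realization problem for countable refinement monoids; see \cite{ABCPV} for recent work on that problem.

\end{document}
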